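\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf Non-Abelian discrete gauge symmetries on\\
Calabi-Yau threefolds with SU(3) holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Type IIB compactifications have a non-Abelian discrete gauge symmetry when two torsion classes of degree two have a non-zero cup product. The known Calabi-Yau realization of this mechanism is a flat manifold, with holonomy $\Z_2\times\Z_2$. We realize it on a smooth projective threefold with holonomy exactly SU(3), Hodge numbers $(4,4)$ and fundamental group $\Z_4\times\Z_2$. We compute all the torsion in its cohomology and all products of torsion two-classes, and find a non-Abelian discrete gauge group of order 128. We also show that a vanishing cup product does not make the gauge group Abelian. The full commutator is a class in $H^3(X,\R/\Z)$, of which the cup product is only the Bockstein. We evaluate this class for a large family of free quotients. In particular, type IIB on the $\Z_5$ quotient of the quintic has a Heisenberg gauge symmetry of order 125, whose center lies in an unbroken RR U(1).
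\end{abstract}

\tableofcontents

\section{Introduction}

Non-Abelian finite groups are widely used to organize particles into families and to constrain their couplings. In a theory of gravity an exact symmetry of this kind is expected to be gauged \cite{BS}. It is therefore natural to ask which string vacua provide one.

One source is the torsion homology of the internal space. Torsion cycles lead to Abelian discrete gauge symmetries \cite{CIM}, and in type IIB theory the NSNS and RR symmetries need not commute. This was found for $AdS_5\times S^5/\Z_3$ in \cite{GRW} (see also \cite{BLP,Bergman} for related cones). It was turned into a mechanism for 4d compactifications by Berasaluce-Gonz\'alez, C\'amara, Marchesano, Regalado and Uranga \cite{BCMRU}, and studied further in \cite{GPR}. The analysis of \cite{BCMRU} gives a finite Heisenberg group provided that the product
\begin{equation}\label{cup}
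\Tor H^2(X,\Z)\times \Tor H^2(X,\Z)\ \longrightarrow\ \Tor H^4(X,\Z)
\end{equation}
is non-zero on the internal manifold $X$.

No Calabi-Yau threefold with this property was given in \cite{BCMRU}. The first one was found by Braun, Cveti\v{c}, Donagi and Poretschkin \cite{BCDP}. It is a free quotient $T^6/(\Z_2\times\Z_2)$, so it is flat and its fundamental group is infinite. To our knowledge no example with holonomy SU(3) has been exhibited. On familiar ones, such as the $\Z_5$ quotient of the quintic, the target of (\ref{cup}) is zero.

In this paper we obtain non-Abelian symmetries on threefolds with holonomy SU(3) in two ways.

\medskip
$\bullet$ First, we exhibit a smooth projective threefold $X$ with holonomy SU(3) and
\begin{equation}\label{main}
\begin{gathered}
\Tor H^2(X,\Z)=\Z_4\,a\oplus\Z_2\,b\,,\qquad \Tor H^4(X,\Z)=\Z_2\,,\\
a\cup b\neq 0\,,\qquad a\cup a=b\cup b=0\,.
\end{gathered}
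\end{equation}
We determine the resulting discrete gauge group, including the orders of its generators. It is the non-Abelian group (\ref{P128}), of order 128.

\medskip
$\bullet$ Second, we show that (\ref{cup}) captures only part of the commutator of NSNS and RR gauge transformations, and we compute the full commutator subgroup for many free quotients $Y/G$. If $Y$ is a Calabi-Yau complete intersection of ample divisors in a product of projective spaces, and $G$ is a non-trivial Abelian group acting through the ambient space, the gauge group is always non-Abelian. For cyclic $G$ this happens although there are no torsion three-cycles at all.

\medskip
The topological statements are proved below. Their translation into gauge groups uses two standard properties of D-branes, spelled out in section \ref{sec:branes}. We work with $\mathcal N=2$ vacua without fluxes or orientifolds, and consider the symmetries that descend from $p$-form gauge transformations. Isometries of $X$ may enlarge the groups that we find.

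The plan is as follows. In section \ref{sec:general} we describe the gauge group for a general internal space. In section \ref{sec:example} we construct $X$ and derive (\ref{main}) and (\ref{P128}). Section \ref{sec:quotients} deals with free quotients, and section \ref{sec:conclusions} collects our conclusions. The bound on the torsion two-cycles of $X$ is proved in appendix \ref{app}.

\section{Torsion homology and type IIB gauge symmetries}
\label{sec:general}

Throughout this section $X$ is a closed connected spin six-manifold with $b_1(X)=0$. We write U(1) additively as $\R/\Z$. Coefficients are integral unless indicated otherwise.

\subsection{Review of the cup product criterion}

In \cite{BCMRU} a generator of $\Tor H^2(X)=\Z_k$ is represented by forms with $d\gamma_1=k\rho_2$, and a generator of $\Tor H^4(X)=\Z_{k'}$ by forms with $d\alpha_3=k'\tilde\omega_4$. Reducing $B_2$ and $C_2$ on $\gamma_1$ gives two $\Z_k$ symmetries, and reducing $C_4$ on $\alpha_3$ gives a $\Z_{k'}$. A relation $\rho_2\wedge\rho_2=M\tilde\omega_4$ is then integrated to
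\begin{equation}\label{integrated}
\rho_2\wedge\gamma_1=M'\alpha_3\,,\qquad kM=k'M'\,,
\end{equation}
and the first two generators commute to a power of the third.

This integration leaves a closed three-form undetermined, and the ansatz of \cite{GPR} indeed allows harmonic forms on the right hand side of (\ref{integrated}). To keep track of this term we use flat bundles. Let
\begin{equation}
A=H^1(X,\R/\Z)=\Hom(\pi_1(X),\R/\Z)\,,
\end{equation}
and let $\beta:H^p(X,\R/\Z)\to H^{p+1}(X)$ be the Bockstein map. Its image is the torsion subgroup, and its kernel consists of the reductions of real classes. Since $b_1=0$, it identifies $A$ with $\Tor H^2(X)$. Each $u\in A$ defines a flat line bundle $L_u$ with $c_1(L_u)=\beta u$. The role of $\gamma_1\wedge\rho_2/k$ is played by $u\cup\beta u\in H^3(X,\R/\Z)$.

\subsection{Wrapped branes and the gauge group}
\label{sec:branes}

We read off the gauge group from its action on 4d particles, in the spirit of \cite{GRW}. We use the following two facts.
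\begin{itemize}
\item[(i)] Particles made of wrapped D-branes carry a charge $q\in K^1(X)$ \cite{MM,Witten,BD}. Constant RR gauge transformations are the characters $\chi\in\Hom(K^1(X),\R/\Z)$. The operator $R_\chi$ multiplies a state of charge $q$ by $e^{2\pi i\chi(q)}$.
\item[(ii)] A gauge transformation of $B_2$ with flat parameter $u\in A$ preserves the vacuum. The corresponding operator $T_u$ multiplies a wound fundamental string by the holonomy of $u$. It also tensors every Chan-Paton bundle with $L_u$, so that $q\mapsto L_u q$. This is the quantum symmetry discussed in \cite{BD}.
\end{itemize}
The dual field $B_6$ adds no transformation, because $H^5(X,\R/\Z)=0$. These operators therefore generate the group
\begin{equation}\label{G}
\cG=\Hom(K^1(X),\R/\Z)\rtimes A\,.
\end{equation}
Here we include both electric and magnetic rotations for the massless RR vectors.

For the manifolds under consideration the Atiyah-Hirzebruch spectral sequence degenerates \cite{BD}. Hence $K^0(X)$ is filtered with successive quotients $H^0,H^2,H^4,H^6$, and
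\begin{equation}\label{K1}
0\to H^5(X)\to K^1(X)\to H^3(X)\to 0\,.
\end{equation}
The subgroup is the D1-brane charge, and the image $\bar q\in H^3(X)$ of $q$ is the D3-brane charge. Products in K-theory respect the filtration and reduce to cup products on the quotients. Since $1-L_u^{-1}$ has leading term $\beta u$, we have
\begin{equation}\label{induced}
(1-L_u^{-1})\,q=\beta u\cup\bar q\ \in H^5(X)\,.
\end{equation}
In words, a flat bundle on a D3-brane induces D1-brane charge.

By Poincar\'e duality, the restriction of $\chi$ to $H^5(X)$ has the form $\xi\mapsto\int_X v\cup\xi$ for a unique $v\in A$, and every $v$ occurs. The characters with $v=0$ form the group $H^3(X,\R/\Z)$, which is central in $\cG$ by (\ref{induced}). Now act with $[R_\chi,T_u]=R_\chi T_uR_\chi^{-1}T_u^{-1}$ on a state of charge $q$. The state returns to itself with the phase
\begin{equation}
\chi(q)-\chi(L_u^{-1}q)=\int_X v\cup\beta u\cup\bar q\,.
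\end{equation}
We conclude that
\begin{equation}\label{comm}
[R_\chi,T_u]=v\cup\beta u\ \in H^3(X,\R/\Z)\,.
\end{equation}
The commutator subgroup $[\cG,\cG]$ is generated by these classes, for $u,v\in A$.

\subsection{The discrete gauge symmetry}

The identity component $\cG_0\simeq \mathrm{U}(1)^{b_3}$ consists of the characters that vanish on $\Tor K^1(X)$. It is the kernel of $\beta$ in $H^3(X,\R/\Z)$. The discrete gauge symmetry is ${\bf P}=\cG/\cG_0$, which is the group that acts on particles neutral under all the U(1)'s.

There is a perfect linking pairing $\Tor K^0(X)\times\Tor K^1(X)\to\R/\Z$ \cite{MW,BD}. It is defined by a product followed by integration over $X$, so a factor $L_u$ can be moved from one argument to the other. Thus
\begin{equation}\label{P}
{\bf P}=\Tor K^0(X)\rtimes A\,,
\end{equation}
where $u\in A$ acts by multiplication by $L_u^{-1}$. Up to sign, the image of (\ref{comm}) in ${\bf P}$ is its Bockstein $\beta v\cup\beta u$. We obtain two different criteria:
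\begin{equation}\label{criteria}
\begin{aligned}
{\bf P}\ \text{is non-Abelian}\quad&\Longleftrightarrow\quad \beta v\cup\beta u\neq0\ \text{ for some } u,v\in A\,,\\
\cG\ \text{is non-Abelian}\quad&\Longleftrightarrow\quad v\cup\beta u\neq0\ \text{ for some } u,v\in A\,.
\end{aligned}
\end{equation}
The first reproduces the condition of \cite{BCMRU}. The second is weaker, as we will see in section \ref{sec:quotients}.

\section{A non-Abelian discrete symmetry with SU(3) holonomy}
\label{sec:example}

Our strategy is to divide the flat threefold of \cite{BCDP} by an involution with fixed curves, and to resolve. The quotient must kill enough loops to make the fundamental group finite, while sparing two characters with a non-zero product. The orbifold that achieves this has point group $D_4$. Such orbifolds were classified in \cite{FRTV} and their fundamental groups were studied in \cite{FRV}, where a close relative of ours is worked out. What is new here is the computation of the torsion and its products.

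\subsection{The threefold}

Take coordinates on $\C^3$
\begin{equation}
z_1=x_1+\tau y_1\,,\qquad z_2=x_2+\tau y_2\,,\qquad z_3=x_3+\tau' y_3\,,
\end{equation}
with $\tau,\tau'$ in the upper half plane. Let $e_j$ and $f_j$ be the unit translations in $x_j$ and $y_j$, and let $T^6$ be the quotient by them. Define
\begin{equation}
\begin{aligned}
\sigma:\ (z_1,z_2,z_3)&\mapsto(z_1+\tfrac12,\,-z_2,\,\tfrac14-z_3)\,,\\
r:\ (z_1,z_2,z_3)&\mapsto(z_2,\,z_1,\,-z_3)\,.
\end{aligned}
\end{equation}
Both preserve $dz_1\wedge dz_2\wedge dz_3$. With $\sigma'=r\sigma r$ we have
\begin{equation}
\begin{aligned}
\sigma':\ (z_1,z_2,z_3)&\mapsto(-z_1,\,z_2+\tfrac12,\,-\tfrac14-z_3)\,,\\
\sigma\sigma':\ (z_1,z_2,z_3)&\mapsto(\tfrac12-z_1,\,-\tfrac12-z_2,\,z_3+\tfrac12)\,,
\end{aligned}
\end{equation}
so that $\sigma^2=e_1$, $\sigma'^2=e_2$ and $(\sigma\sigma')^2=e_3$. Consider the groups
\begin{equation}
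\Gamma=\langle\sigma,r,f_1,f_2,f_3\rangle\ \supset\ \Gamma_0=\langle\sigma,\sigma',f_1,f_2,f_3\rangle\,.
\end{equation}
They act on $T^6$ as the dihedral group $D_4$ of order 8 and as $\Z_2\times\Z_2$, respectively. Each of $\sigma,\sigma',\sigma\sigma'$ translates one coordinate by a half-period, so $\Gamma_0$ acts freely. After a shift of $z_3$ by $\frac18$, the manifold $X_0=\C^3/\Gamma_0$ is the one studied in \cite{BCDP}. The map $r$ is an involution of $X_0$.

To find its fixed points, note that $\Gamma$ acts on the coordinate $x_3$ through the infinite dihedral group. This is generated by the reflections $r$ about $0$ and $\sigma$ about $\frac18$, and the kernel of the action is
\begin{equation}
\Lambda=\langle e_1,e_2,f_1,f_2,f_3\rangle\simeq\Z^5\,.
\end{equation}
Hence $\Gamma$ is an amalgamated product,
\begin{equation}\label{amalgam}
\Gamma=\Gamma_r*_\Lambda\Gamma_\sigma\,,\qquad \Gamma_r=\langle\Lambda,r\rangle\,,\qquad\Gamma_\sigma=\langle\Lambda,\sigma\rangle\,.
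\end{equation}
Its relations are those of $\Lambda$, together with $r^2=1$, $\sigma^2=e_1$ and the conjugation rules
\begin{equation}\label{conj}
\begin{aligned}
r:\ &(e_1,e_2,f_1,f_2,f_3)\mapsto(e_2,e_1,f_2,f_1,-f_3)\,,\\
\sigma:\ &(e_1,e_2,f_1,f_2,f_3)\mapsto(e_1,-e_2,f_1,-f_2,-f_3)\,.
\end{aligned}
\end{equation}

A non-trivial element with a fixed point fixes a value of $x_3$, so it is conjugate into $\Gamma_r$ or $\Gamma_\sigma$. The latter acts freely, being contained in $\Gamma_0$. An element $\lambda r$, with $\lambda\in\Lambda$, has a fixed point precisely when $\lambda+r(\lambda)=0$, that is, when $\lambda\in\langle e_1-e_2,f_1-f_2,f_3\rangle$. Conjugation by $\Lambda$ shifts $\lambda$ by $\langle e_1-e_2,f_1-f_2,2f_3\rangle$. This leaves two conjugacy classes, represented by $r$ and $f_3r$. Each of these elements centralizes the lattice $\langle e_1+e_2,f_1+f_2\rangle$. The fixed locus in $X_0$ thus consists of two disjoint elliptic curves,
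\begin{equation}
C_0=\{z_1=z_2,\ z_3=0\}\,,\qquad C_1=\{z_1=z_2,\ z_3=\tau'/2\}\,,
\end{equation}
and $r$ acts as $-1$ on their normal bundles.

Let $\tilde X_0$ be the blow-up of $X_0$ along $C_0\cup C_1$. Our threefold is $X=\tilde X_0/r$, and we have the maps
\begin{equation}\label{maps}
X_0\ \xleftarrow{\ \ p\ \ }\ \tilde X_0\ \xrightarrow{\ \ \pi\ \ }\ X\,.
\end{equation}
This is the usual crepant resolution of two curves of $A_1$ singularities. So $X$ is smooth and projective, and has trivial canonical bundle.

As a representation of $D_4$, the space $\C^3$ is the sum of a real doublet and a non-trivial real singlet. The invariant forms on $T^6$ therefore contribute $(2,2)$ to $(h^{1,1},h^{2,1})$. Each of the two elliptic curves adds $(1,1)$, which gives
\begin{equation}\label{hodge}
h^{1,1}(X)=h^{2,1}(X)=4\,.
\end{equation}

\subsection{Fundamental group and holonomy}

Let $X^\circ$ be the complement in $X$ of the exceptional divisors $D_0$ and $D_1$. It is the free quotient by $\Gamma$ of $\C^3$ minus a locally finite union of complex lines. These lines have real codimension four, so their complement is 2-connected, and
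\begin{equation}\label{open}
\pi_1(X^\circ)=\Gamma\,,\qquad H_2(X^\circ)=H_2(\Gamma)\,.
\end{equation}
Small loops around $D_0$ and $D_1$ represent $r$ and $f_3r$. Thus $\pi_1(X)$ is obtained from (\ref{amalgam}) by setting $r=f_3=1$. The first line of (\ref{conj}) then gives $e_1=e_2$ and $f_1=f_2$. The second line says that $\sigma$ both fixes and inverts these two elements, so they have order two. With $\sigma^2=e_1$ we obtain
\begin{equation}
\pi_1(X)=\langle\sigma\rangle\times\langle f_1\rangle=\Z_4\times\Z_2\,.
\end{equation}

The universal cover of $X$ is therefore compact. By the decomposition theorem \cite{Beauville83}, a compact simply connected Ricci-flat K\"ahler manifold is a product of factors with holonomy SU$(n)$, $n\geq3$, or Sp$(m)$. In complex dimension three the only possibility is a single SU(3) factor. Since $X$ also has a parallel $(3,0)$-form, every Ricci-flat K\"ahler metric on $X$ has holonomy exactly SU(3).

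We choose the following generators of $A$, regarded as characters of $\Gamma$:
\begin{equation}\label{chars}
\begin{array}{c|cccccc}
 &\ \sigma,\sigma'\ &\ r\ &\ e_1,e_2\ &\ e_3\ &\ f_1,f_2\ &\ f_3\ \\ \hline
u_a&1/4&0&1/2&0&0&0\\
u_b&0&0&0&0&1/2&0
\end{array}
\end{equation}
The classes in (\ref{main}) are $a=\beta u_a$ and $b=\beta u_b$.

\subsection{The cup product}
\label{sec:product}

A character $u$ of $\pi_1(X)$ restricts to $\Gamma_0$, and so defines a class $u_0$ on $X_0$ with $\pi^*u=p^*u_0$. The pull-back $p^*$ under a blow-up is injective on integral cohomology. Hence any linear relation among $a\cup a$, $a\cup b$ and $b\cup b$ on $X$ also holds among the corresponding classes on $X_0$. We may thus look for non-zero products on $X_0$, and we drop the subscript on $u_0$. Non-zero products on $X_0$ were found in \cite{BCDP} by restricting to a four-manifold. We need the products of the particular classes (\ref{chars}), and we compute them using three-cycles.

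Let $W=\R^3/\langle\sigma,\sigma'\rangle$, with coordinates $x_j$. This is a closed orientable flat three-manifold, the Hantzsche-Wendt manifold. It maps to $X_0$ in two ways, as the cycles
\begin{equation}
\Sigma_0=\{y=(0,0,0)\}\,,\qquad \Sigma_1=\{y=(\tfrac12,0,0)\}\,.
\end{equation}
On fundamental groups, the first map sends $(\sigma,\sigma')$ to $(\sigma,\sigma')$ and the second sends it to $(\sigma,f_1\sigma')$. The classes $4\Sigma_0$ and $4\Sigma_1$ are the images of two parallel three-tori in $T^6$. So $\Sigma_1-\Sigma_0$ is a torsion cycle. For $u,v\in A$ define
\begin{equation}
I(v,u)=\int_{\Sigma_1}v\cup\beta u-\int_{\Sigma_0}v\cup\beta u\ \in\R/\Z\,.
\end{equation}
Real cohomology classes integrate to zero on a torsion cycle. Consequently $I(v,u)$ is a linear function of the Bockstein $\beta v\cup\beta u$.

By (\ref{chars}), $u_a$ has the same restriction to both cycles, and $u_b$ vanishes on $\Sigma_0$. On $\Sigma_1$ the class $u_b$ restricts to the character $\epsilon$ with $\epsilon(\sigma)=0$ and $\epsilon(\sigma')=\frac12$. We claim that every character $w$ of $\pi_1(W)$ satisfies
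\begin{equation}\label{linking}
\int_W\epsilon\cup\beta w=w(e_2)+w(e_3)\,.
\end{equation}

Indeed, the function $\sin4\pi x_1$ is even under $\sigma$ and odd under $\sigma'$. It is therefore a section of the real line bundle defined by $\epsilon$, and it vanishes transversally. Its zero set $S$ is Poincar\'e dual to $\epsilon$ modulo 2, so the integral is one half of the mod 2 value of $\beta w$ on $S$. The surface $S$ has two components, the images of the planes $x_1=0$ and $x_1=\frac14$. Their fundamental groups are $\langle\sigma',e_3\rangle$ and $\langle\sigma\sigma',e_2\rangle$. In each case the first generator is a glide reflection that inverts the second. Both components are thus Klein bottles, and the torsion in their first homology is generated by $e_3$ and $e_2$, respectively. On a Klein bottle the second integral cohomology is $\Z_2$, and $\beta w$ is its generator precisely when $w$ equals $\frac12$ on the torsion one-cycle. Adding the two contributions proves (\ref{linking}).

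Since $u_a(e_2)=\frac12$, while $u_a(e_3)=\epsilon(e_2)=\epsilon(e_3)=0$, we find
\begin{equation}\label{values}
I(u_b,u_a)=\tfrac12\,,\qquad I(u_b,u_b)=0\,,\qquad I(u_a,u_a)=0\,.
\end{equation}
The first equality shows that $a\cup b\neq0$ on $X$.

In appendix \ref{app} we show that $\Tor H^4(X)\simeq\Tor H_2(X)$ has at most two elements. It is therefore $\Z_2$, generated by $a\cup b$. If $a\cup a$ or $b\cup b$ were non-zero it would equal $a\cup b$, in contradiction with (\ref{values}). This completes the proof of (\ref{main}).

\subsection{The discrete gauge symmetry}

We can now evaluate (\ref{P}). Put $\kappa_a=L_{u_a}-1$, $\kappa_b=L_{u_b}-1$ and $\zeta=\kappa_a\kappa_b$. These classes are torsion, since their Chern characters vanish.

The groups $H^0$ and $H^6$ are torsion-free. So a torsion K-theory class vanishes if its leading terms in $H^2$ and $H^4$ do, and $\Tor K^0(X)$ has order at most $8\cdot2=16$. A product of two $\kappa$'s has no $H^2$ term, and its $H^4$ term is the corresponding cup product. Then (\ref{main}) gives
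\begin{equation}
\kappa_a^2=\kappa_b^2=0\,,\qquad \zeta\neq0\,,\qquad 2\zeta=0\,.
\end{equation}
The relations $L_{u_a}^4=L_{u_b}^2=1$ now reduce to $4\kappa_a=2\kappa_b=0$. We obtain
\begin{equation}
\Tor K^0(X)=\Z_4\,\kappa_a\oplus\Z_2\,\kappa_b\oplus\Z_2\,\zeta\,.
\end{equation}
Multiplication by $L_{u_a}^{\pm1}$ sends $\kappa_b\mapsto\kappa_b+\zeta$ and fixes the other two generators. Likewise $L_{u_b}$ sends $\kappa_a\mapsto\kappa_a+\zeta$ and fixes the other two.

Let $T_a,T_b$ be the NSNS generators, and let $R_a,R_b,Z$ be the RR generators associated with $\kappa_a,\kappa_b,\zeta$. The discrete gauge group has order 128, with relations
\begin{equation}\label{P128}
{\bf P}:\qquad T_a^4=R_a^4=T_b^2=R_b^2=Z^2=1\,,\qquad [T_a,R_b]=[T_b,R_a]=Z\,,
\end{equation}
and all other pairs of generators commute. As a check, (\ref{P128}) is invariant under $(T_i,R_i)\mapsto(R_i,T_i^{-1})$ and under $(T_i,R_i)\mapsto(T_iR_i,R_i)$. This is what S-duality requires, although it was not manifest in the derivation.

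The center of ${\bf P}$ is $\langle T_a^2,R_a^2,Z\rangle$. The quotient by it is $\Z_2^4$, on which the commutator pairing is non-degenerate. Hence ${\bf P}$ has 64 one-dimensional representations with $Z=1$, and four irreducible four-dimensional representations with $Z=-1$. The particles with $Z=-1$ are D3-branes on the non-trivial torsion three-cycle, so these come in quartets. All of this is topological, and it holds for every smooth deformation of $X$, however far from the orbifold limit.

\section{Non-Abelian symmetries without torsion three-cycles}
\label{sec:quotients}

We now turn to the second criterion in (\ref{criteria}), which is met by many well-known threefolds.

\subsection{Free quotients}

Let $Y$ be a simply connected Calabi-Yau threefold, and let $X=Y/G$ be its quotient by a freely acting finite group. We assume that the group of coinvariants
\begin{equation}\label{hyp}
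H_2(Y)_G=H_2(Y)/\langle g\,c-c\rangle\quad\text{is torsion-free.}
\end{equation}
This holds whenever $G$ permutes a basis of $H_2(Y)$. By the Lefschetz theorem, that is the case if $Y$ is a complete intersection of ample divisors in a product of projective spaces and $G$ acts on the ambient space.

The Cartan-Leray spectral sequence gives an exact sequence
\begin{equation}\label{CL}
H_3(X)\to H_3(G)\to H_2(Y)_G\to H_2(X)\to H_2(G)\to0\,.
\end{equation}
Since $H_3(G)$ is finite, the second map vanishes. This observation was used in \cite{BD} to compute $H_2(X)$. Here we use its other consequence, that the first map is onto. Applying $\Hom(-,\R/\Z)$, we find that
\begin{equation}
H^4(G,\Z)\simeq H^3(G,\R/\Z)\ \longrightarrow\ H^3(X,\R/\Z)
\end{equation}
is injective. All the classes (\ref{comm}) are pulled back from $G$, so they can be computed there. We conclude that under the hypothesis (\ref{hyp})
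\begin{equation}\label{derived}
[\cG,\cG]\ \simeq\ \text{the subgroup of $H^4(G,\Z)$ generated by } H^2(G,\Z)\cup H^2(G,\Z)\,.
\end{equation}

For an Abelian group $G=\Z_{n_1}\times\dots\times\Z_{n_s}$, the cohomology ring of the $i$-th factor is $\Z[t_i]/(n_it_i)$ with $t_i$ of degree two. By the K\"unneth theorem the tensor product of these rings embeds in $H^*(G,\Z)$. Therefore
\begin{equation}\label{abelian}
[\cG,\cG]\ \simeq\ \bigoplus_{i\leq j}\Z_{\gcd(n_i,n_j)}\,,
\end{equation}
which is non-trivial for every $G\neq1$.

For the quaternion group $Q_8$, the group $H^4(Q_8,\Z)$ is cyclic and the products have order at most two. They are not all zero, because the integral of $v\cup\beta u$ over $S^3/Q_8$ is the non-degenerate linking form of that manifold. So in this case $[\cG,\cG]=\Z_2$. Table \ref{table} lists the result for some standard quotients \cite{Braun,Beauville99}.

\begin{table}[ht]
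\centering
\begin{tabular}{|l|c|c|}
\hline
$Y$ & $G$ & $[\cG,\cG]$\\ \hline\hline
quintic in $\PP^4$ & $\Z_5$ & $\Z_5$\\
quintic in $\PP^4$ & $\Z_5\times\Z_5$ & $\Z_5^3$\\
bicubic in $\PP^2\times\PP^2$ & $\Z_3$ & $\Z_3$\\
bicubic in $\PP^2\times\PP^2$ & $\Z_3\times\Z_3$ & $\Z_3^3$\\
tetraquadric in $(\PP^1)^4$ & $\Z_2$ & $\Z_2$\\
four quadrics in $\PP^7$ & $Q_8$ & $\Z_2$\\ \hline
\end{tabular}
\caption{Commutator subgroup of the gauge group for type IIB on $Y/G$.}
\label{table}
\end{table}

\subsection{Cyclic quotients and the quintic}

Take $G=\Z_n$, still assuming (\ref{hyp}). Since $H_2(G)=0$, the sequence (\ref{CL}) shows that $H_2(X)$ is torsion-free, and hence so are $H^3(X)$ and $H^4(X)$. The product (\ref{cup}) vanishes, and ${\bf P}=\Z_n\times\Z_n$ is Abelian.

The gauge group $\cG$ is nevertheless non-Abelian. The sequence (\ref{K1}) splits as a sequence of groups, so a generator $u$ of $A$ extends to a character $\chi$ of $K^1(X)$ of order $n$. By (\ref{comm}) and (\ref{abelian}), the operators $T=T_u$ and $R=R_\chi$ obey
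\begin{equation}
T^n=R^n=Z^n=1\,,\qquad RT=Z\,TR\,,
\end{equation}
where $Z=u\cup\beta u$ is a central element of order exactly $n$, lying in $\cG_0$. They generate the Heisenberg group $\mathcal H_n$ of order $n^3$, and
\begin{equation}\label{cyclic}
\cG\simeq\big(\mathcal H_n\times \mathrm{U}(1)^{b_3(X)}\big)/\Z_n\,,
\end{equation}
with the center of $\mathcal H_n$ identified with $\langle Z\rangle\subset\cG_0$. An element of order $n$ in $\cG_0$ can be written as $\gamma/n$ with $\gamma\in H^3(X)$ primitive. We may complete $\gamma$ to a symplectic basis. Thus there is a duality frame in which $Z$ is an ordinary electric rotation of a single RR photon.

For the $\Z_5$ quotient of the quintic, $\mathcal H_5$ has order 125. For the $\Z_3$ quotient of the bicubic, $\mathcal H_3=\Delta(27)$. In the language of (\ref{integrated}), the class of $\rho_2\wedge\gamma_1$ is non-zero but is carried entirely by the harmonic term.

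The symmetry constrains the spectrum. On a D3-brane wrapping a three-cycle $\Sigma$, the element $Z$ acts as $e^{2\pi i m/n}$, where $m/n=\int_\Sigma u\cup\beta u$. Such particles come in degenerate multiplets of dimension $n/\gcd(m,n)$. For instance, let $\Sigma$ be a lens space whose fundamental group maps isomorphically onto $G$. Its linking form is non-degenerate, so $m$ is prime to $n$. The $n$ states labelled by Wilson lines on $\Sigma$, counted in \cite{GV}, then form an irreducible representation of $\mathcal H_n$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the mechanism of \cite{BCMRU} operates on a Calabi-Yau threefold with finite fundamental group and holonomy SU(3), and we have determined its discrete gauge group, of order 128. The key point is that a non-zero torsion product can be certified on a flat branched cover, while the branching makes the fundamental group finite. The same test can be applied to other orbifolds in the list of \cite{FRTV}.

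We have also seen that the cup product decides only whether the group of components is Abelian. The full commutator (\ref{comm}) is non-zero on many standard free quotients, including the one of the quintic.

Two questions remain open. Our example has a product of order two, and we do not know a threefold with holonomy SU(3) on which (\ref{cup}) has values of odd order. It would also be interesting to find orientifolds or flux vacua that preserve these groups, taking into account the difficulties with $\mathcal N=1$ supersymmetry pointed out in \cite{GPR}.

\appendix

\section{Torsion two-cycles of $X$}
\label{app}

In this appendix we show that $\Tor H_2(X)$ has at most two elements, for the threefold of section \ref{sec:example}. We use standard facts on group homology \cite{Brown}. Two commuting elements $g,h\in\Gamma$ define a torus class $g\wedge h\in H_2(\Gamma)$. This class is antisymmetric, additive in each argument, and invariant under simultaneous conjugation.

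\subsection{Reduction to the space group}

By (\ref{open}) and the Thom isomorphism for $D_0$ and $D_1$, there is an exact sequence
\begin{equation}
H_2(\Gamma)\to H_2(X)\to H_2(X,X^\circ)=\Z^2\,.
\end{equation}
All the torsion of $H_2(X)$ lies in the image of the first map. The rank of $H_2(\Gamma)$ is the number of invariant two-forms on $T^6$, which is two, and $H_2(X)$ has rank four by (\ref{hodge}). So the first map has finite kernel. It follows that $\Tor H_2(X)$ is the image of $\Tor H_2(\Gamma)$.

\subsection{Generators and relations}

The Mayer-Vietoris sequence of (\ref{amalgam}) contains
\begin{equation}
H_2(\Gamma_r)\oplus H_2(\Gamma_\sigma)\to H_2(\Gamma)\to H_1(\Lambda)=\Z^5\,.
\end{equation}
Hence $\Tor H_2(\Gamma)$ lies in the image $Q$ of the first map.

As a module over $\langle r\rangle=\Z_2$, the lattice $\Lambda$ is the sum of two free modules and the sign module. Thus $H_1(\Z_2,\Lambda)=0$. Since also $H_2(\Z_2)=0$, the Hochschild-Serre spectral sequence shows that $H_2(\Gamma_r)$ is generated by the classes $\lambda\wedge\mu$ with $\lambda,\mu\in\Lambda$.

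Next, $\Gamma_\sigma=\langle f_1\rangle\times\Delta$, where $\Delta=\langle e_2,f_2,f_3\rangle\rtimes\langle\sigma\rangle$ is the fundamental group of the mapping torus of $-1$ on $T^3$. The Wang sequence gives $H_2(\Delta)\simeq H_2(T^3)=\Z^3$. By the K\"unneth formula, $H_2(\Gamma_\sigma)$ is generated by $\sigma\wedge f_1$ and the classes $\lambda\wedge\mu$.

For $\lambda\in\{e_2,f_2,f_3\}$, the class $e_1\wedge\lambda=\sigma^2\wedge\lambda$ comes from $H_2(\Delta)$. Conjugation by $\sigma$ changes its sign, and $H_2(\Delta)$ is torsion-free, so the class vanishes. Combining this with (\ref{conj}), we find in $H_2(\Gamma)$
\begin{equation}
\begin{gathered}
e_1\wedge e_2=e_1\wedge f_2=e_1\wedge f_3=e_2\wedge f_1=e_2\wedge f_3=0\,,\\
e_2\wedge f_2=e_1\wedge f_1=2\,(\sigma\wedge f_1)\,,\qquad f_2\wedge f_3=-f_1\wedge f_3\,,\\
2\,(f_1\wedge f_2)=2\,(f_1\wedge f_3)=0\,.
\end{gathered}
\end{equation}
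So $Q$ is generated by $\sigma\wedge f_1$, $f_1\wedge f_2$ and $f_1\wedge f_3$. The first has infinite order, because the invariant form $dx_1\wedge dy_1+dx_2\wedge dy_2$ has period $\frac12$ on it. Therefore $\Tor H_2(\Gamma)$ is generated by $f_1\wedge f_2$ and $f_1\wedge f_3$.

\subsection{The effect of the resolution}

It remains to show that $f_1\wedge f_2$ vanishes in $X$. We first claim that
\begin{equation}\label{tube}
f_2\wedge f_1=r\wedge(f_1f_2)\quad\text{in } H_2(\Gamma)\,.
\end{equation}
Classes in $H_2(\Gamma)$ are distinguished by their pairings with central extensions of $\Gamma$ by U(1). The pairing of $g\wedge h$ with such an extension is the commutator of lifts of $g$ and $h$. Choose lifts $\hat r,\hat f_1$ and put $\hat f_2=\hat r\hat f_1\hat r^{-1}$. Since $\hat r^2$ is central, $\hat r\hat f_2\hat r^{-1}=\hat f_1$. Then
\begin{equation}
[\hat r,\hat f_1\hat f_2]=\hat f_2\hat f_1\hat f_2^{-1}\hat f_1^{-1}=[\hat f_2,\hat f_1]\,,
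\end{equation}
which proves (\ref{tube}).

The right hand side of (\ref{tube}) is represented in $X^\circ$ by the torus
\begin{equation}
(z_1,z_2,z_3)=(\tau t,\ \tau t,\ \varepsilon e^{i\pi\theta})\,,\qquad 0\leq t,\theta\leq1\,,
\end{equation}
with $\varepsilon$ small. For each $t$, the $\theta$-circle is a small loop around $D_0$, and it bounds the transverse disc with coordinate $z_3^2$. These discs sweep out a solid torus in $X$. Hence $f_1\wedge f_2$ vanishes in $H_2(X)$, and $\Tor H_2(X)$ is generated by the single class $f_1\wedge f_3$, of order at most two.

\end{document}
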